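# Restricted homomorphism dualities by variable elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nešetřil and Ossona de Mendez proved that every graph class of bounded expansion has all restricted homomorphism dualities. We give a short proof directly from the definition of bounded expansion. It consists of two greedy lemmas and one induction, which eliminates the vertices of the forbidden graph one at a time. It uses no tree-depth, generalized colouring numbers or cores, and it gives an explicit elementary bound.

## 1. Introduction

Graphs are finite and simple. We write $G\to H$ if there is a homomorphism from $G$ to $H$.

Let $\nabla_r(G)$ be the maximum of $|E(M)|/|V(M)|$ over the graphs $M$ obtained from a subgraph of $G$ by contracting disjoint connected subgraphs of radius at most $r$. A class has *bounded expansion* if each $\nabla_r$ is bounded on it.

For a set $\mathcal F$ of graphs, call $G$ *$\mathcal F$-free* if $F\not\to G$ for all $F\in\mathcal F$.

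**Theorem 1** (Nešetřil and Ossona de Mendez [10]). *Let $\mathcal C$ be a class of bounded expansion and $\mathcal F$ a finite set of connected graphs. There is a finite $\mathcal F$-free graph $D$ such that, for every $G\in\mathcal C$,*
$$G\text{ is }\mathcal F\text{-free}\iff G\to D .$$

### Previous proofs

The bounded degree case is due to Häggkvist and Hell [4] and to Dreyer, Malon and Nešetřil [2]. The case of proper minor-closed classes is in [8].

The simplest proof of Theorem 1 that I know is the streamlined version of [10] given in [11] and outlined in [12, §3]. Like the original, and like Madelaine's extension to coloured structures [7], it has three parts.

* **(A) Low tree-depth colourings.** Every $G\in\mathcal C$ has a colouring with boundedly many colours in which any $t$ colours induce a graph of tree-depth at most $t$. This is the main theorem of [9], proved there by analysing iterated transitive fraternal augmentations. The modern proof, going back to Zhu [15], passes from shallow minors to admissibility, then to weak colouring numbers, and then to centred colourings; see [14].
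* **(B) Finiteness of cores.** Every graph of tree-depth at most $t$ maps to one of its own subgraphs of bounded order [8].
* **(C) Assembly.** A product construction combines the maps from (B), one for each set of $t$ colours.

Part (C) is short. The difficulty lies in the two theorems (A) and (B).

### What is new

The proof in Sections 2 and 3 neither quotes nor reproves (A) or (B), and it relies on no outside result. The idea is to strengthen the statement from forbidden graphs to systems of constraints on cliques (Proposition 4). In that form it follows by induction on the number of variables. Bounded expansion enters only through degeneracy and one greedy count (Lemma 2).

Counting the colours gives an explicit bound that is elementary in the order $t$ of the forbidden graphs and in $\nabla_{2^t}$ (Theorem 5). The usual proof of (B) gives a tower of exponentials whose height grows with $t$. I know of no earlier elementary bound in this generality.

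### Credit for the tools

Fraternal augmentation, and the fact that it preserves bounded expansion, come from [9]. The count in Lemma 2 is of the kind used for lexicographic products in [13]. For classes of bounded expansion, the qualitative conclusion of Lemma 3 is known; see [6, Theorem 6.1]. Both lemmas are proved in full below.

Variable elimination is a standard technique in constraint satisfaction [1]. It is related to the quantifier elimination for bounded expansion classes of Dvořák, Král' and Thomas [3], and especially to the version of Kazana and Segoufin [5], which uses augmentations.

## 2. Two greedy lemmas

Say that a graph $M$ is *$r$-embedded* in $G$ if $V(M)\subseteq V(G)$ and each edge of $M$ is represented by a path of $G$ with the same ends and length at most $r$, where the interiors of these paths are pairwise disjoint and avoid $V(M)$. Let $\delta_r(G)$ be the maximum of $|E(M)|/|V(M)|$ over such $M$. Call a class *sparse* if each $\delta_r$ is bounded on it.

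Contracting the interior of each path into one of its ends shows that $\delta_r(G)\le\nabla_r(G)$. So classes of bounded expansion are sparse. We do not need the converse.

Every nonempty subgraph of $G$ has a vertex of degree at most $2\delta_1(G)$. Repeatedly remove such a vertex, directing its remaining edges away from it. This gives an acyclic orientation with out-degrees at most $2\delta_1(G)$. **Fix one such orientation for every graph.** An acyclic digraph with out-degrees at most $d$ has a proper $(d+1)$-colouring: colour each vertex after its out-neighbours.

Let $O(v)$ consist of $v$ and its out-neighbours in $G$. Let $G^+$ be the undirected graph obtained from $G$ by making every set $O(v)$ a clique.

**Lemma 2.** *If $\mathcal C$ is sparse, so is $\mathcal C^+=\{G^+:G\in\mathcal C\}$. More precisely, if the out-degrees of $G$ are at most $d$ and $k=1+\binom d2$, then*
$$\delta_r(G^+)\le k+2rk\,\delta_{2r}(G).$$

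*Proof.* Let $M$ be $r$-embedded in $G^+$. In each representing path, replace every edge $yz\notin E(G)$ by a path $ywz$, where $y$ and $z$ are out-neighbours of $w$. Shorten the resulting walks to paths of $G$. These have length at most $2r$.

Any vertex $w$ is interior to at most $k$ of the new paths. Indeed, it was interior to at most one old path. The old paths are edge-disjoint, so $w$ was inserted at most once for each pair of its out-neighbours.

Discard the at most $k|V(M)|$ new paths whose interior meets $V(M)$. Each remaining path shares an interior vertex with fewer than $2rk$ others. So we can greedily select at least a $1/(2rk)$ fraction of them with pairwise disjoint interiors. The selected paths form a $2r$-embedding in $G$ of a spanning subgraph of $M$, so there are at most $\delta_{2r}(G)|V(M)|$ of them. Hence $|E(M)|\le(k+2rk\,\delta_{2r}(G))\,|V(M)|$. ∎

Given a vertex colouring $a$ of a digraph and a set $K$ of colours, call $\alpha\in K$ a *source of $K$* if no arc goes from a vertex with colour in $K$ to a vertex with colour $\alpha$.

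**Lemma 3.** *Let $t\ge1$. An acyclic digraph with out-degrees at most $d$ has a colouring $a$, with at most $2^{(t+1)(d+1)^t}$ colours, in which every nonempty set of at most $t$ colours has a source.*

*Proof.* Join each vertex to every vertex that it reaches by a directed walk of length between $1$ and $t$. This gives an acyclic digraph with out-degrees at most $d+\dots+d^t<(d+1)^t$. Let $c$ be a proper colouring of it with at most $(d+1)^t$ colours.

In the original digraph, let $A_i(v)$ be the set of $c$-colours of the ends of directed walks of length $i$ from $v$. Put
$$a(v)=(A_0(v),\dots,A_t(v)).$$
If there is an arc from $v$ to $w$, then $A_i(w)\subseteq A_{i+1}(v)$ for $0\le i<t$.

Suppose that a nonempty set of at most $t$ colours has no source. Going backwards inside this set, we find colours $\alpha_0,\alpha_1,\dots,\alpha_\ell=\alpha_0$, with $1\le\ell\le t$, such that for each $i<\ell$ some arc goes from colour $\alpha_{i+1}$ to colour $\alpha_i$. Then entry $i$ of $\alpha_i$ is contained in entry $i+1$ of $\alpha_{i+1}$. A vertex $v$ of colour $\alpha_0$ therefore satisfies $c(v)\in A_0(v)\subseteq A_\ell(v)$. This contradicts the choice of $c$. ∎

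## 3. The proof

A *system on $G$* consists of a finite set $X$ of variables and a finite list of constraints $(X_j,R_j)$. Here $X_j\subseteq X$, and $R_j$ is a set of maps $X_j\to V(G)$, **each of whose images is a clique of $G$**. Sets of size at most one count as cliques. A *solution* is a map $u:X\to V(G)$ with $u|_{X_j}\in R_j$ for all $j$.

Let $h$ be any colouring of $V(G)$. An *$h$-solution* is a map $u:X\to V(G)$ that satisfies each constraint up to colour: for each $j$ there is a *witness* $p_j\in R_j$ with
$$h\circ p_j=h\circ u|_{X_j}.$$
We say that $h$ *refutes* the system if there is no $h$-solution.

The *product* of several colourings gives each vertex the tuple of its colours. It refutes every system that one of its factors refutes.

**Proposition 4.** *For every sparse class $\mathcal C$ and all $t,m\ge0$ there is an $N$ with the following property. If a system on a graph $G\in\mathcal C$ has $t$ variables, at most $m$ constraints and no solution, then it is refuted by a colouring with at most $N$ colours.*

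*Proof.* We use induction on $t$, for all $\mathcal C$ and $m$ at once. If $t=0$, then $h$-solutions are solutions, so one colour suffices. Let $t\ge1$, and let $S$ be a system as in the statement. "Bounded" will mean bounded in terms of $\mathcal C$, $t$ and $m$.

**Step 1: eliminate a variable.** For $x\in X$, let
$$J_x=\{j:x\in X_j\},\qquad Z_x=\{x\}\cup\bigcup_{j\in J_x}X_j .$$
A *local solution at $x$* is a map $q:Z_x\to V(G)$ whose image lies in $O(q(x))$ and which satisfies $q|_{X_j}\in R_j$ for all $j\in J_x$.

Form a system $S_x$ with variables $X\setminus\{x\}$ as follows. Keep the constraints with $j\notin J_x$. Add one new constraint, consisting of the restrictions to $Z_x\setminus\{x\}$ of the local solutions at $x$.

Each $O(v)$ is a clique of $G^+$, so $S_x$ is a system on $G^+$. It has $t-1$ variables and at most $m+1$ constraints. It has no solution: a solution would agree with some local solution $q$ on $Z_x\setminus\{x\}$, and setting $x\mapsto q(x)$ would extend it to a solution of $S$. By Lemma 2 and induction, $S_x$ is refuted by a colouring with boundedly many colours.

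**Step 2: define the colouring.** Let $b$ be the product of these $t$ colourings and a proper colouring of $G^+$ with at most $2\delta_1(G^+)+1$ colours. Then $b$ has boundedly many colours, refutes every $S_x$, and is injective on every $O(v)$.

Let $a$ be the colouring that Lemma 3 gives for $t$ and the orientation of $G$. Define
$$T_j(v)=\{\,b\circ p:\ p\in R_j,\ p(X_j)\subseteq O(v)\,\},\qquad h(v)=\bigl(a(v),\,b(v),\,(T_j(v))_j\bigr).$$
Each $T_j(v)$ is a set of maps from $X_j$ to the colours of $b$. So $h$ has boundedly many colours.

**Step 3: $h$ refutes $S$.** Suppose that $u$ is an $h$-solution, with witnesses $p_j$. Choose $x\in X$ such that $a(u(x))$ is a source of $K=a(u(X))$, and put $v=u(x)$.

Let $j\in J_x$ and $w=p_j(x)$, so that $h(w)=h(v)$. Every other vertex of the clique $p_j(X_j)$ is adjacent to $w$ and has its $a$-colour in $K$. Since $a(w)$ is a source of $K$, all these vertices are out-neighbours of $w$. Hence
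$$b\circ u|_{X_j}=b\circ p_j\in T_j(w)=T_j(v).$$
So there is $q_j\in R_j$ with image in $O(v)$ and with $b\circ q_j=b\circ u|_{X_j}$.

It follows that, for every $y\in Z_x$, the set $O(v)$ contains a vertex of $b$-colour $b(u(y))$. This vertex is unique because $b$ is injective on $O(v)$; call it $q(y)$. By uniqueness, $q(x)=v$ and $q|_{X_j}=q_j$ for all $j\in J_x$. Thus $q$ is a local solution at $x$, and $b\circ q=b\circ u|_{Z_x}$.

Now the restriction of $u$ to $X\setminus\{x\}$ is a $b$-solution of $S_x$. The restriction of $q$ witnesses the new constraint, and the $p_j$ with $j\notin J_x$ witness the others. This is impossible, since $b$ refutes $S_x$. ∎

**Proof of Theorem 1.** Let $G\in\mathcal C$ be $\mathcal F$-free. For $F\in\mathcal F$, let $S_F$ be the system on $G$ with variables $V(F)$ and, for each edge $xy$ of $F$, the constraint that $x$ and $y$ go to adjacent vertices. Its solutions are the homomorphisms $F\to G$, so it has none.

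Apply Proposition 4 to each $S_F$. Let $h$ be the product of the resulting colourings and a proper colouring of $G$ with at most $2\delta_1(G)+1$ colours. Then $h$ has at most $N$ colours, where $N$ depends only on $\mathcal C$ and $\mathcal F$.

Let $H$ be the graph with vertex set $h(V(G))$ and edges $h(v)h(w)$ for $vw\in E(G)$. Then $G\to H$. Moreover, $H$ is $\mathcal F$-free: given a homomorphism $g:F\to H$, choosing a vertex $u(x)$ of colour $g(x)$ for each $x$ would give an $h$-solution of $S_F$.

Let $D$ be the disjoint union of all $\mathcal F$-free graphs with at most $N$ vertices, one from each isomorphism class. The members of $\mathcal F$ are connected, so $D$ is $\mathcal F$-free. We have shown that every $\mathcal F$-free $G\in\mathcal C$ maps to $D$. Conversely, if $G\to D$ then $G$ is $\mathcal F$-free, since $F\to G$ would give $F\to D$. ∎

## 4. Two by-products

Nothing in this section is needed for Theorem 1.

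### Relational structures

The same argument gives the known version of Theorem 1 for structures over a finite relational signature whose Gaifman graphs form a class of bounded expansion (see [7, 11]). Use one constraint for each tuple of each relation of $F$, and let $H$ be the quotient structure. Proposition 4 applies because the entries of a tuple in a relation form a clique of the Gaifman graph.

### An explicit bound

A *$t$-approximation* of $G$ is a graph $H$ such that $G\to H$ and every subgraph of $H$ with at most $t$ vertices maps to $G$.

The bound in [11, 12] on the least order of a $t$-approximation is $C_t^{\chi_t(G)^t}$. Here $\chi_t(G)$ is the number of colours in a low tree-depth colouring, and $C_t$ comes from (B). Our proof has no such constant.

**Theorem 5.** *Let $t$ and $c$ be positive integers. Every graph $G$ with $\nabla_{2^t}(G)\le c$ has a $t$-approximation of order at most*
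$$2^{B^{5t}},\qquad\text{where } B=(2^{t+2}c)^{3^t}.$$

In particular, the order is at most triply exponential in $t$ on every class with $\nabla_r\le 2^{r^{O(1)}}$.

*Proof.* Put $G_0=G$ and $G_{i+1}=G_i^+$. For $0\le i\le t$, let $c_i=\max\{1,\delta_{2^{t-i}}(G_i)\}$. Then $c_0\le c$, and the out-degrees of $G_i$ are at most $2c_i$. For $i<t$, Lemma 2 applies with $k\le2c_i^2$ and gives
$$c_{i+1}\le 2c_i^2(1+2^tc_i)\le 2^{t+2}c_i^3 .$$
Hence $2^{t+2}c_i\le(2^{t+2}c)^{3^i}\le B$. So in each of $G_0,\dots,G_t$, every set $O(v)$ has at most $B$ elements.

Run the proof of Proposition 4 on $S_F$, where $F$ has at most $t$ vertices and $F\not\to G$. Every system that arises has at most $\binom t2+t\le t^2$ constraints. We find numbers $n_s$ such that those with $s$ variables are refuted with at most $2^{n_s}$ colours, starting with $n_0=0$.

In Step 2, list $O(v)$ as $v=v_1,v_2,\dots,v_B$, allowing repetitions. Then $h(v)$ is determined by the following data:

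* the colour $a(v)$, which takes at most $(t+1)B^t$ bits;
* the colours $b(v_1),\dots,b(v_B)$, which take at most $B(t\,n_{s-1}+\log_2B)$ bits;
* for each $j$, the set of maps $\iota:X_j\to\{1,\dots,B\}$ for which $y\mapsto v_{\iota(y)}$ belongs to $R_j$; these sets take at most $t^2B^t$ bits in total.

Since $B\ge t^2+t+1$, we may take $n_s=B^2n_{s-1}+B^{t+2}$. This gives $n_s\le tB^{3t}$ for all $s\le t$.

Up to isomorphism there are at most $2^{t^2}\le B^t$ choices of $F$. Let $h$ be the product of their refuting colourings and a proper $B$-colouring of $G$. Define $H$ as in the proof of Theorem 1. Then $G\to H$ and
$$\log_2|V(H)|\le tB^{4t}+\log_2B\le B^{5t}.$$
A graph with at most $t$ vertices that does not map to $G$ does not map to $H$. Hence every subgraph of $H$ with at most $t$ vertices maps to $G$. ∎

## References

1. R. Dechter, Bucket elimination: a unifying framework for reasoning, *Artificial Intelligence* 113 (1999).
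2. P. Dreyer, C. Malon, J. Nešetřil, Universal $H$-colorable graphs without a given configuration, *Discrete Math.* 250 (2002).
3. Z. Dvořák, D. Král', R. Thomas, Testing first-order properties for subclasses of sparse graphs, *J. ACM* 60 (2013).
4. R. Häggkvist, P. Hell, Universality of $A$-mote graphs, *European J. Combin.* 14 (1993).
5. W. Kazana, L. Segoufin, First-order queries on classes of structures with bounded expansion, arXiv:1802.04613.
6. W. Li, J. Nešetřil, D. Yang, Generalized oriented chromatic numbers and oriented generalized coloring numbers of graphs, arXiv:2611.33681.
7. F. Madelaine, Universal structures and the logic of forbidden patterns, arXiv:0904.2521.
8. J. Nešetřil, P. Ossona de Mendez, Tree-depth, subgraph coloring and homomorphism bounds, *European J. Combin.* 27 (2006).
9. J. Nešetřil, P. Ossona de Mendez, Grad and classes with bounded expansion I. Decompositions, *European J. Combin.* 29 (2008); arXiv:math/0508323.
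10. J. Nešetřil, P. Ossona de Mendez, Grad and classes with bounded expansion III. Restricted graph homomorphism dualities, *European J. Combin.* 29 (2008); arXiv:math/0508325.
11. J. Nešetřil, P. Ossona de Mendez, On first-order definable colorings, arXiv:1403.1995.
12. J. Nešetřil, P. Ossona de Mendez, On low tree-depth decompositions, arXiv:1412.1581.
13. J. Nešetřil, P. Ossona de Mendez, D. R. Wood, Characterisations and examples of graph classes with bounded expansion, *European J. Combin.* 33 (2012).
14. S. Siebertz, On the generalized coloring numbers, arXiv:2501.08698.
15. X. Zhu, Colouring graphs with bounded generalized colouring number, *Discrete Math.* 309 (2009).
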